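\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{ques}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
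\newcommand{\bS}{\bm S}
\newcommand{\bH}{\bm{\mathcal H}}
\newcommand{\bM}{\bm{\mathcal M}}
\newcommand{\vxi}{\vec\xi}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\td}{\mathrm{td}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pch}{par-ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Relative spectral correspondence in arbitrary dimension]{Relative spectral correspondence for parabolic Higgs bundles in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a simple normal crossing divisor on a smooth projective variety $X$ of any dimension. By blowing up the logarithmic cotangent bundle we obtain a family of holomorphic symplectic varieties over the space of residue eigenvalues. We prove that the relative moduli stack of semistable $\vec\xi$-parabolic Higgs bundles with vanishing parabolic Chern classes is isomorphic to a relative moduli stack of semistable pure sheaves on this family, for every polarization. For curves, where the condition on Chern classes is only a normalization, Lee and Lee obtained a closed embedding. In higher dimension the condition cannot be dropped. We compare the two stability conditions by means of a Higgs--de Rham flow for sheaves on the blown-up varieties.
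\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The spectral correspondence turns a Higgs bundle on a smooth projective variety $X$ into a compactly supported sheaf on $T^*X$. For curves it is due to Hitchin and to Beauville--Narasimhan--Ramanan \cite{BNR}. Simpson \cite{Sim} established it in every dimension and used it to construct moduli spaces of Higgs bundles.

For parabolic Higgs bundles, the logarithmic cotangent bundle is not symplectic, and the spectral sheaf does not remember the flags. On a curve, blowing up repairs both defects. Diaconescu--Donagi--Pantev \cite{DDP} proved this for generic residue eigenvalues; related results are due to Szab\'o \cite{Sz} and Su--Wang--Wen \cite{SWW}. Lee and Lee arranged the blown-up surfaces in a family over the space of all eigenvalues. Their main theorem \cite[Theorem 1.2]{LL} is a closed embedding of the relative moduli space of parabolic Higgs bundles into a relative moduli space of sheaves on this family. They show that it is an isomorphism over generic eigenvalues and over integral spectral curves, and they apply it in \cite{LL2}. There is also an orbifold version of the correspondence \cite{CDDP}, and Groechenig \cite{Gro} relates orbifolds to resolved surfaces through the McKay correspondence.

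In higher dimension, blown-up spectral covers occur in examples studied by Donagi--Pantev \cite{DP}, and Chen--Ng\^o \cite{CN} study spectral covers in the absence of poles. We know of no parabolic spectral correspondence for moduli spaces in this setting. In view of Mochizuki's work \cite{Moc}, the objects of main interest are the semistable parabolic Higgs bundles with vanishing parabolic Chern classes, since these are the ones that occur in non-abelian Hodge theory.

\subsection{Relative spectral correspondence}
Let $X$ have dimension $n$ and let $D=\sum_{i\in I}D_i$ be a simple normal crossing divisor. A $\vxi$-parabolic Higgs bundle has a filtration of length $\ell(i)$ along $D_i$, and the residue of its Higgs field acts on the $j$-th graded piece by a scalar $\xi_{i,j}$. Let $\cN$ be the affine space of all $\vxi=(\xi_{i,j})$. The following question is \cite[Question 1.1]{LL} when $n=1$.

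\begin{ques}\label{ques}
Is the relative moduli space of $\vxi$-parabolic Higgs bundles on $(X,D)$ a relative moduli space of semistable sheaves on a family of holomorphic symplectic varieties over $\cN$?
\end{ques}

The family we use is the direct analogue of the one in \cite{LL}. In $\mathrm{Tot}(\Omega^1_X(\log D))\times\cN$, blow up successively the loci over $D_i$ where the residue equals $\xi_{i,j}$, and remove the strict transform of the preimage of $D$. This gives $f:\bS\to X$, together with a smooth map $\bS\to\cN$ whose fibers are symplectic of dimension $2n$. Write $\Xi_{i,j}$ for the total transforms of the exceptional divisors. Our first result involves no stability condition and allows arbitrary Chern classes.

\begin{theorem}[Theorem \ref{thm:derived} and Corollary \ref{cor:open}]
There is a derived equivalence $Q$, relative over $\cN$, which identifies the stack of all $\vxi$-parabolic Higgs bundles with an open substack of the stack of compactly supported pure $n$-dimensional sheaves on the fibers of $\bS\to\cN$.
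\end{theorem}

Now fix rational parabolic weights $\alpha=(\alpha_{i,j})$. To a compactly supported sheaf $F$ we attach the twisted Mukai vector
\[
v(F)=e^{\sum\alpha_{i,j}\Xi_{i,j}}\,f^*\td(X)^{-1}\cap\tau(F),
\]
where $\tau(F)$ is the Riemann--Roch class. We call $F$ \emph{homogeneous} if the components of $v(F)$ of dimension less than $n$ are numerically trivial. For an ample line bundle $A$ on $\bS$, let $\bM_A$ be the relative moduli stack of homogeneous sheaves that are Gieseker semistable for the polynomial $\deg(e^{mA}\cap v(F))$. Let $\bH$ be the relative moduli stack of semistable $\vxi$-parabolic Higgs bundles with vanishing parabolic Chern classes.

\begin{theorem}[Relative spectral correspondence, Theorem \ref{thm:main}]\label{thm:intro}
For every $(X,D)$, all rational weights and every ample $A$, the functor $Q$ is an isomorphism
\[
\bH\xrightarrow{\ \sim\ }\bM_A
\]
of stacks over $\cN$. In particular $\bM_A$ does not depend on $A$.
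\end{theorem}

No genericity is required of the eigenvalues or of the weights, and the spectral varieties may be reducible and non-reduced. On a curve, a shift of the weights makes the parabolic degree zero. So the case $n=1$ answers the question of Lee and Lee in every degree (Corollary \ref{cor:curves}).

\begin{rem}
One would like to have Theorem \ref{thm:intro} for all Chern classes. This is false for every $n\ge2$, whether or not torsion-free Higgs sheaves are allowed, and it fails already when only the top parabolic Chern class is non-zero (Example \ref{ex:sharp}). We do not compare the two stability conditions for such classes, and we do not treat irregular poles.
\end{rem}

\subsection{A Higgs--de Rham flow on the blown-up varieties}
The substance of Theorem \ref{thm:intro} is the comparison of stability conditions, and two difficulties appear when $n\ge 2$. First, the slope on $\bS$ involves the degrees of the graded pieces along all strata of $D$, so it is not a parabolic slope on $X$. Second, slope stability only sees codimension one, while the higher direct images of a sheaf on $\bS$ may live in any codimension.

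We overcome both in characteristic $p$. We write $\bS$ as a quotient of an open subset of a cotangent bundle $T^*Y$ by a torus, and apply the inverse Cartier transform on $Y$. This yields an operation $F\mapsto F^+$ on semistable sheaves which multiplies the $d$-dimensional component of $v(F)$ by $p^{n-d}$. For a homogeneous sheaf over a finite field, the iterates take only finitely many values. On the other hand, the operation amplifies every higher direct image, and every subsheaf that is destabilizing for some polarization. So neither can exist.

Arguing by boundedness of a Higgs--de Rham flow is an idea of Lan--Sheng--Zuo \cite{LSZ2} and Langer \cite{La2}. It rests on the work of Ogus--Vologodsky \cite{OV}, which we use in the explicit form of \cite{LSZ1}; see \cite{KS} for parabolic bundles on curves. Local freeness of semistable Higgs sheaves with vanishing Chern classes, which our argument recovers along the way, is known \cite{Moc,La3}. Our derived equivalence is modeled on Van den Bergh's tilting bundles \cite{VdB}, and Hamiltonian reductions of differential operators in characteristic $p$ appear in \cite{BFG,MW}. What is new is to run the flow on sheaves on $\bS$, with an arbitrary polarization, and to match it with the flow on $X$.

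\subsection{Notations}
\begin{itemize}
\item $X$ is a smooth connected complex projective variety of dimension $n\geq1$, and $H$ is an ample divisor. Chow groups have rational coefficients and $\td=\td(X)$. Pull-backs from $X$ are often omitted.
\item $J=\{(i,j)\mid i\in I,\ 1\le j\le\ell(i)\}$ and $\cN=\mathbb A^J$. The standard basis of $\Z^J$ is $\epsilon_{i,j}$, and $\delta_i=\sum_j\epsilon_{i,j}$. When we deal with one component of $D$ we drop the index $i$.
\item (Alcove) $\mathfrak a=\{\lambda\in\mathbb R^J\mid\lambda_{i,1}\le\dots\le\lambda_{i,\ell(i)}\le\lambda_{i,1}+1\text{ for all }i\}$ and $W=\mathfrak a\cap\Z^J$. For one component, $W$ is the chain $\dots<-\epsilon_1-\epsilon_2<-\epsilon_1<0<\epsilon_\ell<\cdots$.
\item (Weights) $\alpha$ is a rational point in the interior of $\mathfrak a$, and $N\geq1$ satisfies $N\alpha\in\Z^J$. Let $\Pi=\{0,\frac1N,\dots,\frac{N-1}N\}^I$. For $t\in\Pi$ put $t\delta=\sum t_i\delta_i$, $tD=\sum t_iD_i$ and $\lambda(t)=\lfloor\alpha+t\delta\rfloor$. The $\lambda(t)$ lie in $W$ and represent all its classes modulo the $\delta_i$. Their average is $\alpha$.
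\end{itemize}

\section{Moduli of parabolic Higgs bundles}

\begin{definition}
Let $\vxi\in\cN$. A \emph{$\vxi$-parabolic Higgs sheaf} $E$ consists of
\begin{enumerate}
\item torsion-free coherent sheaves $E_\lambda$, $\lambda\in W$, with $E_\lambda\subset E_{\lambda'}$ for $\lambda\le\lambda'$ and $E_{\lambda+\delta_i}=E_\lambda(D_i)$;
\item compatible Higgs fields $\Phi:E_\lambda\to E_\lambda\otimes\Omega^1_X(\log D)$, with $\Phi\wedge\Phi=0$, such that $\mathrm{res}_{D_i}\Phi$ acts on $E_\lambda/E_{\lambda-\epsilon_{i,j}}$ by $\xi_{i,j}$ whenever $\lambda,\lambda-\epsilon_{i,j}\in W$.
\end{enumerate}
It is a \emph{$\vxi$-parabolic Higgs bundle} if all $E_\lambda$ are locally free. A family of bundles over $B\to\cN$ is given by the same data with vector bundles on $X\times B$.
\end{definition}

On a curve, the subsheaves $E_{-\epsilon_{i,1}-\dots-\epsilon_{i,j}}\subset E_0$ define a flag in the fiber of $E_0$ at $D_i$, and we recover the definition in \cite{LL}.

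The parabolic Chern character is given by the formula of Iyer--Simpson \cite{IS},
\begin{equation}\label{eq:pch}
\pch(E)=\frac{\sum_{t\in\Pi}\ch(E_{\lambda(t)})\,e^{-tD}}{\sum_{t\in\Pi}e^{-tD}}.
\end{equation}
The parabolic degree $\pch_1(E)\cdot H^{n-1}$ is thus the average of the degrees of the $E_{\lambda(t)}$. We call $E$ \emph{semistable} if no parabolic Higgs subsheaf has a larger ratio of parabolic degree to rank. We say that $E$ has \emph{vanishing parabolic Chern classes} if $\pch_k(E)$ is numerically trivial for all $k\ge1$. The stack of non-zero bundles with both properties is $\bH\to\cN$.

\section{Family of symplectic varieties}

\subsection{Construction}
Let $M=\mathrm{Tot}(\Omega^1_X(\log D))$. The residue along $D_i$ is a function $\mathrm{res}_i$ on $M|_{D_i}$. Starting from $M\times\cN$, and taking the pairs $(i,j)$ in lexicographic order, blow up the locus $\mathrm{res}_i=\xi_{i,j}$ inside the strict transform of $M|_{D_i}\times\cN$. Let $\bS$ be the complement of the final strict transforms of the divisors $M|_{D_i}\times\cN$. Let $f:\bS\to X$ be the projection, $S_{\vxi}$ the fiber over $\vxi$, and $\Xi_{i,j}$ the total transform of the $(i,j)$-th exceptional divisor.

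We need a description of $\bS$ as a quotient. Let $1_i$ be the canonical section of $\cO(D_i)$, and put
\[
Y=\Spec_X\Big(\bigoplus_{k\in\Z^I}\cO\big(\textstyle\sum k_iD_i\big)\Big)[u_{i,j}]\Big/\big(\textstyle\prod_ju_{i,j}-1_i\big).
\]
Giving $\cO(D_i)$ degree $\delta_i$ and $u_{i,j}$ degree $\epsilon_{i,j}$ defines an action of $T=\mathbb G_m^J$ on $Y$. Let $\cR=\bigoplus_{\lambda\in\Z^J}\cR_\lambda$ be the direct image of $\cO_{T^*Y}$ on $X$.

A \emph{chart} is an affine open $U\subset X$ with \'etale coordinates $x_1,\dots,x_n$, such that the components meeting $U$ are $D_i=\{x_i=0\}$ for $i$ in a subset $I_U\subset\{1,\dots,n\}$. Let $s_i$ be the generator $1/x_i$ of $\cO(D_i)$, so that $\prod_ju_{i,j}=s_ix_i$. Then $Y|_U$ has the \'etale coordinates
\begin{equation}\label{eq:coord}
u_{i,j}\ \ ((i,j)\in J),\qquad s_i\ \ (i\in I_U),\qquad x_k\ \ (k\notin I_U).
\end{equation}
Consider the sections $w_{i,j}=\partial/\partial u_{i,j}$, $y_i=-s_i\,\partial/\partial s_i$ and $y_k=\partial/\partial x_k$ of $\cR$. The $y$'s span the vector fields that kill all $u_{i,j}$, and they lift the standard frame of $T_X(-\log D)$. Let $-\xi_{i,j}$ be the components of the moment map of $T$. Then $\cR_0$ is an algebra over $\cO_{M\times\cN}$, and
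\begin{equation}\label{eq:rel}
u_{i,j}w_{i,j}=y_i-\xi_{i,j}\qquad(i\in I_U).
\end{equation}
For $i\notin I_U$ the $u_{i,j}$ are units and $u_{i,j}w_{i,j}=-\xi_{i,j}$.

A change of chart alters $y_i$ by a multiple of $x_i$. So $w_{i,j}$ is well defined on $\{u_{i,k}=0\}$ for $k\ne j$. The \emph{stable locus} $(T^*Y)^s$ is the complement of the subsets $\{w_{i,j}=u_{i,k}=0\}$ with $j<k$.

\begin{prop}\label{prop:S}
\begin{enumerate}
\item $T$ acts freely on $(T^*Y)^s$ with quotient $\bS$, and $\Xi_{i,j}=\{u_{i,j}=0\}$. Hence $\bS\to\cN$ is smooth, with symplectic fibers of dimension $2n$.
\item $\bS\to\Spec_X\cR_0$ is projective. Above a point of $X$ lying on $c$ components of $D$, its fibers have dimension at most $c$. Hence a subvariety of $\bS$ that is proper over an open subset of $X$ has dimension at most $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Both spaces in (1) contain $M|_{X\setminus D}\times\cN$ as a dense open subset, so local isomorphisms over $M\times\cN$ glue. Over a chart, both are \'etale base changes of products, with one non-trivial factor for each $i\in I_U$. So we may consider a single component. The stable locus is covered by
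\[
O_j=\{w_1\cdots w_{j-1}u_{j+1}\cdots u_\ell\ne0\},\qquad1\le j\le\ell.
\]
The degrees of the units $s,w_1,\dots,w_{j-1},u_{j+1},\dots,u_\ell$ form a basis of $\Z^\ell$. Thus the action on $O_j$ is free, and the quotient is obtained by setting these units equal to $1$. It is given by
\[
x=u_j\prod_{k<j}(y-\xi_k),\qquad y-\xi_j=u_jw_j .
\]
This is the affine chart of the $j$-th blow-up that misses the strict transform of $\{x=0\}$, and these charts cover $\bS$. The total transform of the $k$-th exceptional divisor is $\{u_k=0\}$ on each of them. The $S_{\vxi}$ are Hamiltonian reductions by a free action, which proves (1).

Let $\omega\in\Z^\ell$ have strictly increasing entries. A monomial that involves neither $w_j$ nor $u_k$, where $j<k$, has a degree $\lambda$ with $\lambda_j\ge\lambda_k$. So all monomials of degree $m\omega$, $m>0$, vanish off the stable locus. On the other hand, each $O_j$ is the non-vanishing locus of a monomial of degree $\omega$. Hence $\bS=\mathrm{Proj}\bigoplus_{m\geq0}\cR_{m\omega}$. The product $u_jw_j$ is constant on each fiber, which gives the bound on the dimension.
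\end{proof}

We identify $\lambda\in\Q^J$ with the divisor class $\sum\lambda_{i,j}\Xi_{i,j}$, so that $\delta_i=f^*D_i$. A graded $\cR$-module $\M$ defines a sheaf $\widetilde\M$ on $\bS$, and shifting the grading by $\lambda$ amounts to tensoring with $\cO(\lambda)$. Since $f^{-1}(X\setminus D)$ is a vector bundle over $X\setminus D$, every line bundle on $\bS$ has the form $f^*L(\lambda)$. A \emph{polarization} is an ample line bundle on $\bS$.

\subsection{Tautological classes}
A class in $\mathrm{CH}^*(\bS)$ is \emph{tautological} if it is a polynomial in the $\Xi_{i,j}$ with coefficients in $\mathrm{CH}^*(X)$.

\begin{lem}\label{lem:taut}
\begin{enumerate}
\item The classes $e^{\lambda(t)}$, $t\in\Pi$, generate the tautological ring as a $\mathrm{CH}^*(X)$-module.
\item $\sum_te^{\lambda(t)-t\delta}=e^\alpha\sum_te^{-t\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are multiplicative in $i$, so we consider one component. For $j<k$, the section $w_j$ trivializes $\cO(-\epsilon_j)$ on $\Xi_k$. Hence $\Xi_j\Xi_k=0$ and $\Xi_j^2=\Xi_jD$, and the ring is generated as a module by $1$ and the $\Xi_j$. If $\lambda,\lambda-\epsilon_j\in W$, then $e^\lambda-e^{\lambda-\epsilon_j}$ is $\Xi_j$ times the unit $e^{\lambda_jD}(1-e^{-D})/D$. This gives (1).

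We also have $e^\gamma=1+\sum_j(e^{\gamma_j\Xi_j}-1)$ for $\gamma\in\Q^\ell$. The $j$-th entry of $\lambda(t)-t\delta-\alpha$ is minus the fractional part of $\alpha_j+t$, and this fractional part runs through $\Pi$ as $t$ does. This gives (2).
\end{proof}

\section{Relative spectral correspondence}

\subsection{Relative moduli of pure sheaves}
Let $F$ be a compactly supported coherent sheaf on $\bS$, with Riemann--Roch class $\tau(F)$ in the Chow group of its support \cite[Chapter 18]{Ful}. Put $v(F)=e^\alpha\td^{-1}\cap\tau(F)$, and $\langle F,c\rangle=\deg(c\cap v(F))$ for a tautological class $c$. For a vector bundle $V$ with tautological Chern character,
\begin{equation}\label{eq:RR}
\chi(F\otimes V)=\langle F,\,e^{-\alpha}\,\td\,\ch(V)\rangle .
\end{equation}
So the numbers $\langle F,c\rangle$ extend additively to complexes and are constant in flat families.

\begin{definition}
$F$ is \emph{homogeneous} if $\langle F,c\rangle=0$ for all tautological $c$ of degree less than $n$. Let $A$ be a polarization and let $F$ be pure of dimension $n$. We define \emph{Gieseker semistability} of $F$ by the polynomial $\langle F,e^{mA}\rangle$, and \emph{slope semistability} by the slope $\langle F,A^{n-1}\rangle/\langle F,A^n\rangle$.
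\end{definition}

The slope is the usual one, twisted by $\alpha+\frac12K_X$. Let $\bM_A\to\cN$ be the stack of flat families, with proper support, of non-zero homogeneous Gieseker semistable sheaves on the fibers $S_{\vxi}$.

\subsection{The derived correspondence}
Put $\cG=\bigoplus_{t\in\Pi}\cO(\lambda(t))$ and $\cA=f_*\mathcal End(\cG)$, and consider the adjoint functors
\[
P(F)=Rf_*(F\otimes\cG),\qquad Q(E)=\cG^\vee\otimes^L_{\cA}E .
\]

\begin{theorem}\label{thm:derived}
We have $Rf_*\mathcal End(\cG)=\cA=\bigoplus_{t,t'}\cR_{\lambda(t)-\lambda(t')}$. For every $B\to\cN$ of finite type, $P$ and $Q$ are inverse equivalences between $D^b(\mathrm{Coh}\,\bS_B)$ and $D^b(\mathrm{mod}\,\cA_B)$, compatible with base change. The support of $F$ is proper over $B$ if and only if $P(F)$ has coherent cohomology over $\cO_{X\times B}$.
\end{theorem}

\begin{proof}
We use the following standard result \cite[Theorem 7.6]{HV}. On a scheme projective over an affine scheme of finite type, a vector bundle that generates the derived category and has no higher self-extensions gives such an equivalence with its endomorphism algebra. We check the two hypotheses for $\cG^\vee$ over a chart. By the K\"unneth formula we may consider one component.

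We compute the cohomology of the stable locus from the cover $(O_j)$, one Laurent monomial $u^aw^b$ at a time. Let $j_-$ be the last index with $b_j<0$, or $0$ if there is none. Let $j_+$ be the first index with $a_j<0$, or $\ell+1$ if there is none. The monomial is regular on $\bigcap_{j\in\sigma}O_j$ if and only if $\sigma$ is contained in neither $[1,j_-]$ nor $[j_+,\ell]$. Its \v Cech complex therefore computes the cohomology of a simplex relative to the union of two faces. It contributes to $H^0$ if both faces are empty, to $H^1$ if $1\le j_-<j_+\le\ell$, and to nothing otherwise. In the second case its degree $\lambda$ satisfies $\lambda_{j_-}-\lambda_{j_+}\ge2$, which is impossible for a difference of two elements of $W$. This proves the first assertion.

Let $\omega_j=\epsilon_{j+1}+\dots+\epsilon_\ell\in W$. For $1\le j\le k<\ell$, the sections $sw_1\cdots w_j$ of $\cO(\omega_j)$ and $u_{k+1}\cdots u_\ell$ of $\cO(\omega_k)$ have no common zero. They give an exact sequence
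\[
0\to\cO\to\cO(\omega_j)\oplus\cO(\omega_k)\to\cO(\omega_j+\omega_k)\to0 .
\]
By induction, the thick subcategory generated by $\cG^\vee$ contains $\cO(-\sum c_j\omega_j)$ for all $c_j\ge0$. These include all negative powers of an ample line bundle, so $\cG^\vee$ generates.

Both properties survive base change, since $\bS$ and $\cR$ are flat over $\cN$. Finally, $P$ and $Q$ preserve supports in $\Spec_X\cR_0$, which is affine over $X$. This gives the last assertion.
\end{proof}

An $\cA$-module is thus the same as a collection $(E_\lambda)_{\lambda\in W}$ with associative maps $\cR_{\lambda'-\lambda}\otimes E_\lambda\to E_{\lambda'}$.

\begin{lem}\label{lem:modules}
The $\vxi$-parabolic Higgs sheaves are exactly the $\cA_{\vxi}$-modules that are coherent and torsion-free over $\cO_X$. The same holds for families of bundles.
\end{lem}

\begin{proof}
Given such a module, the $u_{i,j}$ are invertible off $D$ and so define inclusions. The $y$'s define the Higgs field, and \eqref{eq:rel} gives the condition on residues.

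Conversely, a parabolic Higgs sheaf is a module off $D$, and we must show that $\cR_{\lambda'-\lambda}$ maps $E_\lambda$ into $E_{\lambda'}$. Over $\cO_{M\times\cN}$, it is spanned by monomials in $s_i^{\pm1},u_{i,j},w_{i,j}$ that are not divisible by any $u_{i,j}w_{i,j}$. For each $i$, two elements of $W$ are comparable. So such a monomial is a product of powers of the $s_i$ and of consecutive $u$'s or consecutive $w$'s along $W$. The $u$'s act by the inclusions, and $w_{i,j}=(y_i-\xi_{i,j})/u_{i,j}$ maps $E_\lambda$ into $E_{\lambda-\epsilon_{i,j}}$ by the condition on residues.
\end{proof}

By Riemann--Roch, \eqref{eq:pch} and Lemma \ref{lem:taut}(2), we have
\begin{equation}\label{eq:push}
f_*v(F)=\pch(P(F)).
\end{equation}

\begin{lem}\label{lem:pure}
If an $\cA$-module $E$ is a vector bundle over an open subset of $X$, then $Q(E)$ is a pure sheaf of dimension $n$ above that subset.
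\end{lem}

\begin{proof}
We work above the given subset. Let $F'$ be a sheaf whose support is proper over it, of dimension $d\le n$. By the theorem on formal functions, $R^cf_*(F'\otimes\cG)$ is supported on a closed set $Z$ of codimension at least $n-d+c$. The local cohomology of $E$ along $Z$ vanishes in degrees below the codimension. Hence $\Ext^a_\cA(R^cf_*(F'\otimes\cG),E)=0$ for $a<n-d+c$, and so
\[
\Hom(F'[b],Q(E))=\Hom(P(F')[b],E)=0\qquad\text{if }b+n-d>0 .
\]
The complex $Q(E)$ lies in degrees $\le0$. Taking for $F'$ its lowest cohomology sheaf, we see that it is a sheaf. Taking $b=0$, we see that it has no subsheaf of dimension less than $n$.
\end{proof}

\begin{cor}\label{cor:open}
$Q$ identifies the stack of all $\vxi$-parabolic Higgs bundles with the open substack of compactly supported pure $n$-dimensional sheaves $F$ such that $P(F)$ is a vector bundle.
\end{cor}

\begin{proof}
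A bounded above complex with coherent cohomology whose derived fibers are sheaves is a flat family of sheaves; see \cite[Lemma 3.31]{Huy}. By Lemma \ref{lem:pure} and base change, $Q$ takes families of bundles to flat families of pure sheaves. In a flat family $F$ with proper support, the locus where the fiber of $P(F)$ is a vector bundle is open, and $P(F)$ is a vector bundle over it. Now apply Theorem \ref{thm:derived} and Lemma \ref{lem:modules}.
\end{proof}

\subsection{Relative spectral correspondence}

\begin{theorem}\label{thm:main}
For every polarization $A$, the functor $Q$ is an isomorphism $\bH\to\bM_A$ over $\cN$, with inverse $P$. A homogeneous pure sheaf that is slope semistable for one polarization is Gieseker semistable for all of them.
\end{theorem}

We treat the two sides together. An \emph{object of type $S$} is a non-zero compactly supported pure sheaf $G$ of dimension $n$ on $\bS$; we put $G^\flat=P(G)$. An \emph{object of type $X$} is a non-zero $\cA$-module $G$ that is coherent and torsion-free over $\cO_X$; we put $G^\flat=G$ and $\langle G,c\rangle=\langle Q(G),c\rangle$. Objects need not lie over a single point of $\cN$.

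Fix $A$. The slope of an object is $\mu(G)=\langle G,A^{n-1}\rangle/\langle G,A^n\rangle$, with $A$ replaced by $H$ in type $X$. By \eqref{eq:push}, in type $X$ this is the parabolic slope up to a positive factor. We call $G$ \emph{admissible} if it is slope semistable and $\langle G,c\rangle=0$ for all $c$ of degree less than $n$. Here $c$ is tautological in type $S$, and is pulled back from $X$ in type $X$. The next proposition is proved in Section \ref{sec:flow}.

\begin{prop}\label{prop:key}
Let $G$ be an admissible object of either type. Then
\begin{enumerate}
\item[(i)] $G^\flat$ is a vector bundle on $X$, placed in degree zero;
\item[(ii)] the sheaf $Q(G^\flat)$ is homogeneous and is Gieseker semistable for every polarization.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A point of $\bH$ is admissible of type $X$, so $Q$ maps it to $\bM_A$. Conversely, let $F$ be homogeneous and slope semistable for $A$. By Proposition \ref{prop:key}, it is Gieseker semistable for every polarization, and $E=P(F)$ is a parabolic Higgs bundle. Its parabolic Chern classes vanish by \eqref{eq:push}.

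Let $E'\subset E$ be a saturated submodule, and let $F'$ be the image of $H^0(Q(E'))$ in $F$. Off a subset of codimension two in $X$, both $E'$ and $E/E'$ are vector bundles, so there $F'=Q(E')$ by Lemma \ref{lem:pure}. Hence $E'$ has parabolic degree $\langle F',H^{n-1}\rangle$. Semistability for the polarization $A+mH$ gives $\langle F',(A+mH)^{n-1}\rangle\le0$. Letting $m\to\infty$, we see that $E$ is semistable.

Thus the isomorphism of Corollary \ref{cor:open} matches the points of $\bH$ and $\bM_A$. Both stacks are defined by conditions on fibers, so it matches the stacks.
\end{proof}

Over $X\setminus D$, the functor $Q$ is the classical spectral correspondence. So the support cycle of $Q(E)$ pushes forward to the spectral cycle of $\Phi$ in $M$, and the isomorphism is compatible with the Hitchin map.

\begin{cor}\label{cor:curves}
Let $X$ be a curve of genus $g$ with $D\ne\emptyset$. Fix a rank $r$, a degree $d$, multiplicities $\vec m$ and rational weights $\alpha$. Put
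\[
\beta=\alpha-\tfrac1r\Big(d+r(1-g)+\sum\alpha_{i,j}m_{i,j}\Big)\delta_1 .
\]
For every $A$, the relative moduli space of semistable $\vxi$-parabolic Higgs bundles with these invariants is isomorphic to the relative moduli space of $\beta$-twisted $A$-semistable sheaves $F$ with $c_1(F)\cdot\Xi_{i,j}=m_{i,j}$ and $\chi(F)=d+r(1-g)$.
\end{cor}

\begin{proof}
Replace $\alpha$ by $\beta-(g-1)\delta_1$. This does not change semistability of Higgs bundles, and it makes the parabolic degree zero. Then $\langle F,1\rangle=\chi(F)+\beta\cdot c_1(F)$, so our slope is the $\beta$-twisted slope of \cite[Section 4.1]{LL}. Moreover, $\chi(F)=\chi(P(F)_0)$, and $c_1(F)\cdot\Xi_{i,j}$ is the length of the corresponding graded piece of $P(F)$. Apply Theorem \ref{thm:main} and pass to good moduli spaces.
\end{proof}

The sheaves in Corollary \ref{cor:curves} are those of class $\Sigma(\vec m)$ in \cite{LL}. Our twisting class differs from theirs by a shift of the weights.

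\begin{exmp}\label{ex:sharp}
Let $n\ge2$, let $D$ be smooth and irreducible, and take $\ell=2$, $\vxi=0$ and $\alpha_1=0$. The zero section of $T^*Y$ gives a copy $X_0\subset S_0$ of $X$. Then $L=P(\cO_{X_0})$ has $L_0=\cO$, $L_{-\epsilon_1}=\cO(-D)$ and $\Phi=0$. The ideal sheaf of a point in $X_0$ is stable for every $A$, but its image under $P$ is not a bundle.

Allowing torsion-free Higgs sheaves does not help. For $x\in D$, let $\Gamma\cong\mathbb P^1$ be the curve above $x$ on which $u_1$, $w_2$ and all $y$'s vanish. Then $\cO(-\epsilon_1)$ has degree one on $\Gamma$. So $P(\cO_\Gamma(-2)[1])$ is $\C_x$ in degree $0$ and vanishes in degree $-\epsilon_1$. It is a quotient of $L$, and the kernel $E$ is a stable parabolic Higgs sheaf of rank one. The exact sequence
\[
0\to\cO_\Gamma(-2)\to Q(E)\to\cO_{X_0}\to0
\]
shows that $Q(E)$ is not pure. In both examples $\pch_k$ vanishes for $0<k<n$.
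\end{exmp}

\section{Semistability via positive characteristic}\label{sec:flow}

The constructions of $\bS$, $\cA$, $P$ and $Q$ make sense over any ring over which $(X,D)$ is a smooth pair, and the preceding lemmas hold over any field. Semistability is preserved by field extensions, by uniqueness of the Harder--Narasimhan filtration \cite[Theorem 1.3.7]{HL}.

\subsection{Reduction to a finite field}
Scaling the fibers of $T^*Y$ defines an action of $\mathbb G_m$ on $\bS$, on the $\cO(\lambda)$ and on $\cA$. It preserves the numbers $\langle G,c\rangle$, semistability, and the underlying complex of $\cO_X$-modules of $G^\flat$. Let $\fm\subset\cR_0$ be the ideal of positive weights, so that $\cR_0/\fm=\cO_X$. The subschemes of $\bS$ defined by the powers of $\fm$ are projective.

We call $G$ \emph{nilpotent} if a power of $\fm$ kills it. In that case $\fm^\nu G=0$, where $\nu=\langle G,A^n\rangle$ in type $S$ and $\nu=\mathrm{rank}\,G_0$ in type $X$. Indeed, $\nu$ bounds the lengths of $G$, respectively of the $G_\lambda$, at their associated points.

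Suppose that $G$ is the generic fiber of a flat family with proper support over a discrete valuation ring, and that (i) and (ii) hold for the special fiber. Then they hold for $G$. For (i), being a vector bundle is an open condition. For (ii), the sheaves $Q(G^\flat)$ then form a flat family, and the flat limit of a subsheaf is a subsheaf with the same numerical invariants. We use this principle twice.

\emph{Step 1: we may assume that $G$ is nilpotent.} Let $K=\C((h))$, and transport $G\otimes K$ by $h\in\mathbb G_m(K)$. A local section of $\cR_0$ of weight $w>0$ satisfies on $G$ a monic equation with coefficients $c_1,c_2,\ldots\in\cO_X$. On the transported object it satisfies the equation with coefficients $h^{w}c_1,h^{2w}c_2,\dots$. So the closure of the support in $\Spec_X\cR_0\otimes\C[[h]]$ is finite over $X\otimes\C[[h]]$, and $\fm$ is nilpotent on its special fiber. Lemma \ref{lem:langton} gives an admissible nilpotent limit.

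\emph{Step 2: we may work over $\mathbb F_p$.} By \cite[Lemma 2.1]{BG}, there is a finite cover $\kappa:X'\to X$ by a smooth projective variety with $\kappa^*\cO(D_i)\cong L_i^N$ for all $i$. By Riemann--Roch, the vector bundles $\mathcal K_t=\kappa_*\bigotimes_iL_i^{-Nt_i}$ satisfy
\begin{equation}\label{eq:Kt}
\ch(\mathcal K_t)=e^{-tD}\ch(\mathcal K_0).
\end{equation}
It suffices to prove (ii) for one polarization $A'$ and one tautological class at a time. Fix a finite list of vector bundles on $X$ that includes $T_X$ and the $\mathcal K_t$, and whose Chern classes, together with the $\Xi_{i,j}$, express this class and $H,A,A'$. From now on, admissibility and homogeneity refer to the ring that these classes generate.

All these data, together with $G$, are defined over a finitely generated subring of $\C$. We enlarge it so that $(X,D)$ is a smooth pair over it, $H,A,A'$ are ample, and it contains a primitive $N$-th root of unity. By Cassels' theorem \cite{Cas}, this ring embeds in $\Z_p$ for infinitely many primes $p$. We take $p$ larger than $2$, $\nu$, $N$, $\deg\kappa$ and all $\ell(i)$. The root of unity forces $p\equiv1\bmod N$, so $(p-1)\alpha$ is integral. Lemma \ref{lem:langton}, applied over $\Z_p$, gives an admissible nilpotent object over $\mathbb F_p$.

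For the rest of this section the ground field is $\mathbb F_p$.

\subsection{The inverse Cartier transform}
Let $\Fr$ denote the Frobenius morphism. Let $\cD_h$ be the Rees algebra of crystalline differential operators on $Y$, in which $[\partial,g]=h\,\partial(g)$. It is graded by $\Z^J$. The formulas $g\mapsto g^p$ and $\partial\mapsto\partial^p-h^{p-1}\partial^{[p]}$ make it a finite algebra over a central copy of $\cR[h]$, whose degrees are multiplied by $p$. At $h=0$ it is $\Fr_*\cR$. At $h=1$ it is an Azumaya algebra $\cD$ of rank $p^{2\dim Y}$ over $\cR$ \cite[Theorem 2.2.3]{BMR}.

For a graded $\cD_h$-module $\mathbb V$, let $\widetilde{\mathbb V}_\lambda$ be the sheaf on $\bS$ attached to the graded module $\bigoplus_\gamma\mathbb V_{\lambda+p\gamma}$ over the center. Similarly, let $\cV_\lambda$ be the vector bundle on $\bS$ attached to the graded $\cO_Y$-module $\bigoplus_\gamma(\cO_Y)_{\lambda+p\gamma}$, on which $\cO_Y$ acts through $p$-th powers.

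Let $\M$ be a finitely generated graded $\cR$-module with $\fm^{p-1}\M=0$. Over a chart, write $q_a$ for the coordinates \eqref{eq:coord} and $\theta_a\in\cR$ for the symbol of $\partial/\partial q_a$. On $\Fr^*\M=\cO_Y\otimes_{\Fr,\cO_Y}\M$ consider the commuting operators
\[
\nabla_a=\frac\partial{\partial q_a}\otimes1-q_a^{p-1}\otimes\theta_a .
\]
We have $q_a\theta_a\in\fm$. Jacobson's formula therefore gives
\begin{equation}\label{eq:pcurv}
\nabla_a^p=1\otimes\theta_a\big(1-(q_a\theta_a)^{p-1}\big)=1\otimes\theta_a .
\end{equation}

We glue these connections as in \cite{LSZ1}. Each chart gives a lift $\phi:q_a\mapsto q_a^p$ of Frobenius modulo $p^2$, and the connection is $\nabla^{\rm can}-(d\phi/p)(\theta)$. For two charts, $\eta=(\phi_1^*-\phi_2^*)/p$ is a section of $\Fr^*T_Y$ of degree zero, and $d\phi_1/p-d\phi_2/p=d\eta$. It kills every $u_{i,j}$, so it is a combination of the $y$'s, which lie in $\fm$. Hence any product of $p-1$ such sections acts by zero on $\Fr^*\M$. The truncated exponentials $\exp(\eta)$ thus form a cocycle, and they intertwine the connections. We obtain a graded $\cD$-module $C^{-1}\M$, with $\deg(g\otimes m)=\deg g+p\deg m$. Define $\Psi(\M)$ by
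\[
\Psi(\M)_\lambda=(C^{-1}\M)_{\lambda+(p-1)\alpha}.
\]

\begin{lem}\label{lem:cartier}
\begin{enumerate}
\item The graded submodules of $\Psi(\M)$ are exactly the $\Psi(\M')$, for graded submodules $\M'\subset\M$. The same holds after restriction to the stable locus.
\item Over a chart there are isomorphisms, natural in $\M$,
\[
\bigoplus_t\Psi(\M)_{\lambda(t)}\cong\Big(\bigoplus_t\M_{\lambda(t)}\Big)^{\oplus p^n},\qquad
\bigoplus_t\widetilde{\Psi(\M)}_{\lambda(t)}\cong(\widetilde\M\otimes\cG)^{\oplus p^n}.
\]
For $\lambda\in W$, the bundle $\cV_{\lambda+(p-1)\alpha}$ is, over a chart, a sum of line bundles $\cO(\lambda')$ with $\lambda'\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:pcurv}, $C^{-1}\M=C^{-1}(\cR/\fm^{p-1}\cR)\otimes_\cR\M$. The first factor is locally free of rank $p^{\dim Y}$ over $\cR/\fm^{p-1}\cR$, so it splits the Azumaya algebra. Thus $C^{-1}$ is a Morita equivalence, compatible with localization. Locally $\M'=\{m\mid1\otimes m\in C^{-1}\M'\}$, so graded submodules correspond to graded submodules. This proves (1).

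The monomials in the $q_a$ with exponents in $[0,p-1]$ are a basis of $\cO_Y$ over $\cO_Y^p$. Once the exponents $b\in[0,p-1]^n$ of the $s_i$ and $x_k$ are chosen, the degree determines those of the $u_{i,j}$. Hence
\[
\Psi(\M)_\lambda\cong\bigoplus_b\M_{\lambda'},\qquad\lambda'=\Big\lfloor\frac{\lambda+(p-1)\alpha-\sum_{i\in I_U}b_i\delta_i}p\Big\rfloor,
\]
and $\cV_{\lambda+(p-1)\alpha}$ decomposes in the same way. The alcove is convex, and is stable under translation by $\mathbb R\delta_i$ and under taking floors. So $\lambda\in W$ implies $\lambda'\in W$.

For $\lambda=\lambda(t)$ and $i\in I_U$, the $i$-th part of $\lambda'$ is that of $\lfloor\alpha+\frac{t_i-b_i}p\delta_i\rfloor$. The number $(t_i-b_i)/p$ runs once through $\frac1{Np}\Z/\Z$. So, modulo $\delta_i$, the $i$-th part of $\lambda(t')$ occurs $p$ times for each value of $t'_i$. For $i\notin I_U$, a shift by $\epsilon_{i,j}$ changes nothing because $u_{i,j}$ is a unit. Each $x_k$ contributes a further factor $p$. This proves (2).
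\end{proof}

Let $\psi$ be the ring automorphism that multiplies classes of degree $d$ by $p^{-d}$. Thus $\Fr^*=\psi^{-1}$.

\begin{lem}\label{lem:chV}
On $S_0$ we have $\ch(\cV_\lambda)=p^n\,e^{\lambda/p}\,\psi(\td)/\td$.
\end{lem}

\begin{proof}
Let $Y^\circ\subset Y$ be the open set where, for each $i$, at most one $u_{i,j}$ vanishes. The quotient $Y^\circ/T$ is a non-separated scheme covered by open copies of $X$, and $\cV_\lambda$ descends to $\Fr_*\cO(\lambda)$ on it. Filtering by the powers of the ideal of the diagonal shows that $\Fr^*\Fr_*\cO(\lambda)$ and $\cO(\lambda)\otimes\Fr^*\Fr_*\cO$ have isomorphic associated graded bundles. Moreover, $\Fr_*\cO$ is the pull-back of $\Fr_*\cO_X$, whose Chern character is $p^n\psi(\td)/\td$ by Riemann--Roch. So the formula holds on every smooth variety mapping to $Y^\circ/T$.

Restrict $\bS$ to the line $\xi_{i,j}=jz$ in $\cN$. By \eqref{eq:rel}, the part $z\ne0$ maps to $Y^\circ/T$. The difference of the two sides is therefore pushed forward from the principal divisor $S_0=\{z=0\}$. Hence it restricts to zero on $S_0$.
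\end{proof}

Let $G$ be a nilpotent object with $\nu<p$. In type $S$, choose a finitely generated graded module $\M$, killed by $\fm^\nu$, with $\widetilde\M=G$. Put $G_\lambda=G(\lambda)$ and $G^\sharp_\lambda=\widetilde{\Psi(\M)}_\lambda$. In type $X$, let $\M=\big(\bigoplus_t\cR(-\lambda(t))\big)\otimes_\cA G$. Then $\M_\lambda=G_\lambda$ for $\lambda\in W$, and $\widetilde\M=H^0(Q(G))$. Put $G^\sharp_\lambda=\Psi(\M)_\lambda$, viewed as an $\cO_X$-module through the center. In both types let $G^\sharp=\bigoplus_tG^\sharp_{\lambda(t)}$. By Lemma \ref{lem:cartier}(2), it depends only on $G$ and is pure of dimension $n$.

\begin{lem}\label{lem:euler}
Let $\lambda\in W$. Let $V$ be a vector bundle on $X$ or, in type $S$, any vector bundle on $\bS$ with tautological Chern character. Put $c_{\lambda,V}=e^{\lambda-\alpha}\,\td\,\psi^{-1}(\ch V)$. Then
\[
\chi(G^\sharp_\lambda\otimes V)=p^n\langle G,\psi(c_{\lambda,V})\rangle,\qquad\chi(\Fr_*G_\lambda\otimes V)=\langle G,c_{\lambda,V}\rangle .
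\]
\end{lem}

\begin{proof}
The second formula follows from \eqref{eq:RR} and the projection formula, and it does not use purity.

For the first, filter $\M$ by the powers of $\fm$. The gluing maps $\exp(\eta)$ are trivial on the graded pieces, so we may replace $C^{-1}\M$ by $\Fr^*\M$. Write $\cV=\cV_{\lambda+(p-1)\alpha}$. In type $S$, the sheaf $G^\sharp_\lambda$ then becomes $G\otimes\cV$. In type $X$ it becomes $Rf_*(Q(G)\otimes\cV)$. Indeed, by Lemma \ref{lem:cartier}(2), the natural comparison map is locally a sum of the isomorphisms $G_{\lambda'}\to Rf_*(Q(G)(\lambda'))$, $\lambda'\in W$. All supports lie in $S_0$ set-theoretically, so \eqref{eq:RR} and Lemma \ref{lem:chV} give the formula.
\end{proof}

\subsection{The flow}

\begin{prop}\label{prop:flow}
Let $G$ be a slope semistable nilpotent object with $\nu<p$. There is a slope semistable nilpotent object $G^+$ of the same type with the following properties.
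\begin{enumerate}
\item $\langle G^+,c\rangle=p^{n-d}\langle G,c\rangle$ for all tautological $c$ of degree $d$.
\item There is a perfect complex on $X\otimes\mathbb F_p[[h]]$ with special fiber $\Fr_*(G^+)^\flat$, whose generic fiber is, locally on $X$, isomorphic to $(G^\flat)^{\oplus p^n}\otimes\mathbb F_p((h))$.
\item Suppose that $G^\flat$ and $(G^+)^\flat$ are vector bundles. For every subsheaf $F'\subset Q(G^\flat)$ there is a subsheaf $F''\subset Q((G^+)^\flat)$ with $\langle F'',c\rangle=p^{n-d}\langle F',c\rangle$ for all tautological $c$ of degree $d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cB_h=\bigoplus_{t,t'}(\cD_h)_{\lambda(t)-\lambda(t')}$. In type $X$ we view it as an algebra on $X$, and in type $S$ we sheafify it on $\bS$. At $h=0$ it is $\Fr_*\cA$, respectively $\Fr_*\mathcal End(\cG)$. So the pure $\cB_0$-modules of dimension $n$ that are killed by a power of $\fm$ are the $\bigoplus_t\Fr_*G'_{\lambda(t)}$, for nilpotent objects $G'$. At $h=1$, the algebra acts on $G^\sharp$. A submodule of $G^\sharp$ generates a graded $\cD$-submodule with the same components in the degrees $\lambda(t)$. By Lemma \ref{lem:cartier}(1), it equals $(G')^\sharp$ for a subobject $G'\subset G$.

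For $\cB_h$-modules we use the twisted slope
\[
\bar\mu=\deg\big(A^{n-1}(1+\tfrac1{2p}K_X)\cap\tau\big)\big/\deg(A^n\cap\tau),
\]
with $A$ replaced by $H$ in type $X$. Since the $\lambda(t)$ have average $\alpha$, the class $\sum_te^{\lambda(t)-\alpha}\,\td$ equals $|\Pi|(1-\frac12K_X)$ modulo terms of degree at least two. Lemma \ref{lem:euler} therefore gives
\[
\bar\mu\big((G')^\sharp\big)=\mu(G'),\qquad\bar\mu\Big(\bigoplus_t\Fr_*G'_{\lambda(t)}\Big)=\mu(G')/p .
\]
In particular $G^\sharp$ is semistable.

Let $\fo=\mathbb F_p[[h]]$ and $K=\mathbb F_p((h))$. Make $\Psi(\M)\otimes K$ a $\cD_h$-module by letting a vector field $\partial$ act as $h\nabla_\partial$. Over the center, this transports the module by $h^p\in\mathbb G_m(K)$, so it is still killed by $\fm^\nu$. We obtain a semistable $\cB_h\otimes K$-module. By Lemma \ref{lem:langton} it has a flat extension $\cF$ over $\fo$ with pure semistable special fiber. This special fiber is $\bigoplus_t\Fr_*G^+_{\lambda(t)}$ for a semistable nilpotent object $G^+$.

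Each summand of $\cF$ is flat over $\fo$. By Lemma \ref{lem:euler}, we get $\langle G^+,c\rangle=p^n\langle G,\psi(c)\rangle$ for $c=c_{\lambda(t),V}$. These classes span the tautological ring by Lemma \ref{lem:taut}(1), which proves (1). For (2), take $\cF$ in type $X$ and $Rf_*\cF$ in type $S$, and use Lemma \ref{lem:cartier}(2). For (3) in type $S$, the flat limit of $(F')^\sharp$ in $\cF$ is a submodule of the special fiber. It defines $F''$, whose invariants are computed as in (1).

It remains to prove (3) in type $X$. The module $\M$ is generated by its components with degrees in $W$. By Lemma \ref{lem:cartier}, so is $\Psi(\M)$. Hence the graded $\cD_h\otimes\fo$-submodule $\mathbb L\subset\Psi(\M)\otimes K$ generated by $\cF$ is a flat extension of $\Psi(\M)\otimes K$, and $\bigoplus_t\mathbb L_{\lambda(t)}=\cF$. The graded $\cR$-module $\mathbb L/h\mathbb L$ is generated by $G^+$. So the associated sheaf $F^+$ on $\bS$ is a quotient of $Q(G^+)$, which is a sheaf by Lemma \ref{lem:pure}.

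Now $\bigoplus_t\widetilde{\mathbb L}_{\lambda(t)}$ is a flat family whose generic fiber is obtained from $Q(G)^\sharp$ and whose special fiber is $\Fr_*(F^+\otimes\cG)$. As in (1), we get
\[
\langle F^+,c\rangle=p^n\langle G,\psi(c)\rangle=\langle G^+,c\rangle .
\]
So $F^+$ and $Q(G^+)$ have the same Hilbert polynomial, and hence are equal. We can now take flat limits in this family, exactly as in type $S$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Let $G$ be admissible and nilpotent over $\mathbb F_p$. Define $G^{(0)}=G$ and $G^{(k+1)}=(G^{(k)})^+$. By Proposition \ref{prop:flow}(1), all these objects are admissible and have the same $\nu$.

\medskip
\noindent\textbf{Step 1}: The $G^{(k)}$ fall into finitely many isomorphism classes.

We use Langer's boundedness theorem \cite[Theorem 4.4]{La1}: on a projective scheme over a field, the pure sheaves with a fixed Hilbert polynomial and with maximal slope bounded above form a bounded family. Over a finite field, such a family has only finitely many members.

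In type $S$, the $G^{(k)}$ live on the projective scheme defined by $\fm^\nu$. They have the same Hilbert polynomial, by homogeneity and Proposition \ref{prop:flow}(1). On this scheme the twisted and untwisted slopes differ by a bounded amount. So the theorem applies.

In type $X$, the algebra $\cA/\fm^\nu\cA$ is a quotient of a sum of copies of $\cO_X(-aH)$ for some $a$. Let $E'$ be the maximal destabilizing $\cO_X$-subsheaf of $G^{(k)}$. The submodule it generates is a quotient of a sum of copies of $E'(-aH)$. By semistability, the slope of $E'$ is bounded independently of $k$. Hence the sheaves
\[
\bigoplus_tG^{(k)}_{\lambda(t)}\otimes\mathcal K_t
\]
have bounded maximal slope. By \eqref{eq:pch}, \eqref{eq:push} and \eqref{eq:Kt}, they have the same Hilbert polynomial. So there are finitely many of them. Since $p$ does not divide the rank of $\mathcal K_t$, the sheaf $G^{(k)}_{\lambda(t)}$ is a direct summand of $G^{(k)}_{\lambda(t)}\otimes\mathcal K_t\otimes\mathcal K_t^\vee$. By the Krull--Schmidt theorem there are finitely many possibilities for the $\cO_X$-module $G^{(k)}$. Each of them carries only finitely many actions of $\cA/\fm^\nu\cA$.

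\medskip
\noindent\textbf{Step 2}: Local freeness.

Put $C_k=(G^{(k)})^\flat$. This is a perfect complex on $X$, and it is generically a vector bundle in degree zero. Suppose that some $C_k$ has cohomology in positive degree, and let $b>0$ be the largest degree that occurs for any $k$. Choose $k$ such that the pair (dimension, multiplicity) of $\mathcal H^b(C_k)$ is lexicographically maximal. Call this pair $(d,m)$; we have $d<n$ and $m>0$.

Let $\mathcal C$ be the complex of Proposition \ref{prop:flow}(2) for $G^{(k)}$. Its special fiber has no cohomology above degree $b$, so neither has $\mathcal C$. Thus $\mathcal H^b(\mathcal C)$ has special fiber $\Fr_*\mathcal H^b(C_{k+1})$. Its generic fiber has dimension $d$ and multiplicity $p^nm$. By semicontinuity and maximality, $\mathcal H^b(C_{k+1})$ has dimension exactly $d$. Since $\Fr_*$ multiplies multiplicities by $p^d$, its multiplicity is at least $p^{n-d}m>m$. This is a contradiction.

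The same argument applies to the derived duals $C_k^\vee$, because $(\Fr_*C)^\vee=\Fr_*(C^\vee\otimes\omega_X^{1-p})$. So neither $C_k$ nor $C_k^\vee$ has cohomology in positive degree. Hence every $C_k$ is a vector bundle in degree zero, which proves (i).

\medskip
\noindent\textbf{Step 3}: Homogeneity and semistability.

The sheaves $F_k=Q(C_k)$ are pure by Lemma \ref{lem:pure}. For $c$ of degree $d<n$, the numbers $\langle F_k,c\rangle=p^{k(n-d)}\langle F_0,c\rangle$ take finitely many values, so they vanish. Thus each $F_k$ is homogeneous, and its monic polynomial with respect to $A'$ is $m^n$.

By Step 1 and the existence of Harder--Narasimhan filtrations, among all non-zero subsheaves of all $F_k$ there is one, $F'\subset F_k$, with the largest monic polynomial. Suppose that this polynomial exceeds $m^n$. Then its first non-zero coefficient after the leading one is positive. Proposition \ref{prop:flow}(3) gives a subsheaf $F''\subset F_{k+1}$ for which this coefficient is multiplied by a positive power of $p$, while the preceding ones are unchanged. This contradicts the choice of $F'$. So $F_0$ is Gieseker semistable for $A'$, which proves (ii). \qed

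\appendix
\section{Semistable reduction}

We need Langton's theorem \cite{Lan} for modules over an algebra. The proof below follows \cite[Theorem 2.B.1]{HL}.

\begin{lem}\label{lem:langton}
Let $\fo$ be a complete discrete valuation ring with uniformizer $h$ and fraction field $K$. Let $Z$ be projective over $\fo$, and let $\cB$ be a coherent $\cO_Z$-algebra. Fix a slope for $n$-dimensional sheaves, defined by an ample line bundle and twisted by a rational divisor class. Then every pure $n$-dimensional semistable $\cB_K$-module has an $\fo$-flat coherent extension whose special fiber is pure and semistable.
\end{lem}

\begin{proof}
Take any flat coherent extension $\cF$. Let $Z'$ be the support of the largest subsheaf of $\cF/h\cF$ of dimension less than $n$, and let $\iota$ be the inclusion of its complement. The sheaf $\cF$ has no embedded points, and $Z'$ has codimension at least two in each component of its support. So $\iota_*\iota^*\cF$ is coherent \cite[5.11.1]{EGA}. Its special fiber embeds in $\iota_*\iota^*(\cF/h\cF)$, hence is pure.

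Among the extensions with pure special fiber, choose $\cF^0$ for which the pair (slope, multiplicity) of the maximal destabilizing submodule of the special fiber is lexicographically minimal. This is possible because the slopes are bounded below and have bounded denominators. Suppose that the special fiber is not semistable. Inductively, let $B^k\subset\cF^k/h\cF^k$ be the maximal destabilizing submodule, let $G^k$ be the quotient, and put $\cF^{k+1}=\ker(\cF^k\to G^k)$. There are exact sequences
\[
0\to G^k\to\cF^{k+1}/h\cF^{k+1}\to B^k\to0,
\]
so all the special fibers are pure.

If $B^{k+1}$ met $G^k$, its slope would be smaller than that of $B^k$, contrary to minimality. So $B^{k+1}$ embeds in $B^k$, and by minimality the two have the same slope and multiplicity. Hence multiplication by $h$ gives injections $G^k\to G^{k+1}$ whose cokernels have dimension at most $n-2$. All the $G^k$ therefore lie in the coherent $S_2$-hull of $G^0$, and the injections are eventually isomorphisms. After renumbering, they all are.

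Then $\cF^0/\cF^k$ is flat over $\fo/h^k$, with special fiber $G^0$. By Grothendieck's existence theorem, these quotients come from an $\fo$-flat quotient of $\cF^0$. Its generic fiber has the slope of $G^0$, which is smaller than that of $\cF^0\otimes K$. This contradicts semistability.
\end{proof}

\end{document}
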